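\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\MI}{\mathsf{I}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tc}{T_{\rm c}}

\begin{document}

\title{The Optimal Feedback Rate of Multi-Antenna Cellular Systems: Sharp Asymptotics and a Converse for All Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many bits of channel state information (CSI) should be fed back per coherence block in a Poisson cellular downlink with $N$-antenna base stations and $K$ single-antenna users per cell. Earlier answers concern a prescribed linear precoder. We optimize over all $B$-bit quantizers and all channel codes, treating inter-cell interference as Gaussian noise. For every $K\ge2$ and every pathloss exponent $\beta>2$, the gap to the perfect-CSI sum capacity has exact order $2^{-B/\kappa}$, where $\kappa=\max\{(N-1)\beta/2,\,N-1/2\}$. The number of bits that maximizes the net spectral efficiency is therefore $\kappa\log_2\Tc+O(1)$, where $\Tc$ is the coherence time. Thus the scaling law known for zero forcing (ZF) holds for the capacity itself exactly when $\beta\ge2+1/(N-1)$. For maximum ratio transmission and for ZF with any $K\le N$ we also find the constant term, without spherical-cap or independence approximations.
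\end{abstract}

\section{Introduction}
In a frequency division duplex network, every bit of CSI raises the downlink rate and consumes uplink resources. Park, Lee, Andrews, and Heath \cite{park} formulated this tradeoff for a Poisson network as the maximization of a \emph{net spectral efficiency}. Their analysis leaves two gaps.
\begin{itemize}
\item \emph{A prescribed precoder}: Only maximum ratio transmission (MRT) and ZF are considered. It is not clear whether the resulting feedback law belongs to the network or to the precoder. Dirty paper coding (DPC), rate splitting, or scheduling might change it.
\item \emph{An approximate model}: Quantization cells are replaced by spherical caps. For ZF, dependent signal and interference terms are treated as independent.
\end{itemize}
We close the first gap up to a bounded number of bits. We close the second, for large coherence times, up to integer rounding.

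\subsection{Related Work}
In a single cell, ZF keeps a bounded rate loss if the feedback grows like $(N-1)\log_2{\rm SNR}$ \cite{jindal}. The spherical-cap bound and its use with user selection appear in \cite{yoo}. DPC and rate splitting with quantized CSI were studied in \cite{ding,hao}. The division of bits between direction and magnitude was optimized in \cite{khosh} for ZF under outage constraints. These works analyze specific schemes.

With perfect CSI, the sum capacity is attained by DPC and equals Sato's cooperative bound \cite{sato,caire,vjg,vt,yu}. With imperfect CSI the capacity is unknown in general, and the best-known converses concern degrees of freedom \cite{lsw,wsk,dj}. We need to resolve a gap that tends to zero. For this we use a quantitative form of Sato's bound, together with the idea of duplicating a receiver, which we take from the compound channel bound of \cite{wsk}.

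For Poisson networks \cite{abg}, the lower bounds on the optimum in \cite{park} behave like $(N-1)\log_2\Tc$ for MRT and $(N-1)\frac\beta2\log_2\Tc$ for ZF with $K=N$. Other numbers of users, magnitude feedback, and better transmission strategies were left open there. The closest subsequent work is by Min \cite{min}, who bounded the derivative of the ZF rate from both sides and obtained a close estimate of the optimum with the correct scaling. This analysis was generalized in \cite{kang} and extended to block diagonalization in \cite{kim}. All of these papers fix a linear precoder. We know of no earlier converse for this problem that covers arbitrary codes.

\subsection{Contributions}
Our main result (Theorem~\ref{thm:cap} and Corollary~\ref{cor:cap}) is that, when quantizers and codes are both optimized,
\begin{equation}\label{eq:main}
B^\star=\kappa\log_2\Tc+O(1),\qquad
\kappa=\begin{cases}N-1,&K=1,\\[2pt] \max\big\{(N-1)\frac\beta2,\;N-\frac12\big\},&K\ge2.\end{cases}
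\end{equation}
It holds for all $N\ge2$, all $K$ (including $K>N$), and all $\beta>2$. The term $(N-1)\beta/2$ is due to rare users very close to their base station (BS). The term $N-1/2$ is due to ordinary users, whose channels have $2N-1$ relevant real parameters.

For MRT and ZF with $K\le N$, we prove in the exact model that, for all large $\Tc$,
\begin{equation}\label{eq:mainzf}
\big|B^\star-\kappa_0\log_2(\Lambda\Tc)-\delta\big|<1 .
\end{equation}
Here $\kappa_0$ is the slope found in \cite{park,min}, $\Lambda$ is explicit, and $\delta\in[0,1]$ accounts for the codebook.

Section II sets up the model. Section III proves \eqref{eq:mainzf} and Section IV proves \eqref{eq:main}. Section V evaluates the formulas, and Section VI concludes.

\section{Models and Metrics}
Throughout, $N\ge2$, $n=N-1$, $M=2^B$, and $\alpha=2/\beta\in(0,1)$. We write $x\lesssim y$ if $x\le cy$ for a constant $c$ that depends only on the fixed model parameters, and not on $B$, $\Tc$, or the locations. We write $x\asymp y$ if $x\lesssim y\lesssim x$. Matrix norms are Frobenius norms.

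\subsection{Network Model}
The BSs $d_1,d_2,\dots$ form a planar Poisson point process (PPP) of density $\lambda$, with $d_1$ nearest to the origin. User 1 is at $o_1=0$. Users $2,\dots,K$ are at independent uniform points $o_k$ of the Voronoi cell of $d_1$. We call the collection $\omega$ of all locations the \emph{layout}. The long-term signal-to-interference ratio (SIR) $\rho_k$ of user $k$ is defined by
\[
\rho_k^{-1}=\sum_{i\ge2}\ell_{k,i},\qquad \ell_{k,i}=\big(\|o_k-d_1\|/\|o_k-d_i\|\big)^\beta .
\]

\begin{lemma}\label{lem:geo}
(i) Given the BS pattern as seen from $d_1$, the $\rho_k$ are independent and identically distributed (IID), and the conditional probability of $\rho_k>x$ is at most $16x^{-\alpha}$.

(ii) $\E\rho_k^{-1}=2/(\beta-2)$.

(iii) Let $K\ge2$. For all $A,\eta>0$ there is $c>0$ such that, for $x\ge1$,
\[
\PP[\rho_1\ge x,\ \rho_2\ge A,\ \rho_k\le\eta\text{ for all }k\ge3]\ge cx^{-\alpha}.
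\]
\end{lemma}
\begin{proof}See Appendix~\ref{app:geo}.\end{proof}

\subsection{Signal Model}
Fading is constant over blocks of $\Tc$ symbols and IID across blocks. After normalization by its own pathloss, user $k$ receives
\[
h_k^*x+\sqrt{I_k}\,z_k,\qquad I_k=\sum_{i\ge2}\ell_{k,i}G_{k,i}.
\]
The $h_k\sim\mathcal{CN}(0,\Id_N)$ are independent, $z_k$ is white $\mathcal{CN}(0,1)$ noise, and $G_{k,i}$ is the fading power from BS $i$. User $k$ knows $(h_k,I_k)$. Put $u_k=h_k/\|h_k\|$.

\subsection{Feedback Model}
In each block, each user sends an index $f_k\in\{1,\dots,M\}$. We write $f=(f_1,\dots,f_K)$.

In Section III the index identifies the codeword $\hat u_k$ that makes the smallest angle $\theta_k$ with $u_k$. Each user applies an independent Haar-distributed rotation to a common codebook of $M$ unit vectors. We consider the best codebook, and also random vector quantization (RVQ), in which the codewords are IID uniform.

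In Section IV the index is an \emph{arbitrary} measurable function of the current $(h_k,I_k)$. This function may depend on $k$ and on the layout.

We use two standard facts. A cap $\{\sin^2\theta\le x\}$ has probability $x^n$. Consequently, for $\epsilon\le1$, a maximal packing gives a codebook of at most $(4/\epsilon)^n$ vectors for which $\sin^2\theta\le\epsilon$ always.

\subsection{Performance Metrics}
\subsubsection{MRT and ZF}
Let $K\le N$. The beam $v_k$ is the normalized projection of $\hat u_k$ onto the orthogonal complement of the other $\hat u_j$. For $K=1$ this is MRT. Every BS forms its precoder $V_i=[v_1,\dots,v_K]$ in this way from its own users, with unit power per beam. Thus $G_{1,i}=\|V_i^*h_{1,i}\|^2$, where $h_{1,i}\sim\mathcal{CN}(0,\Id_N)$ is the channel from BS $i$. As in \cite{park},
\begin{equation}\label{eq:R}
R(B)=\E\log_2\Big(1+\frac{|h_1^*v_1|^2}{\sum_{j\ge2}|h_1^*v_j|^2+I_1}\Big).
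\end{equation}
We write $R(\infty)$ for the value when $\hat u_k=u_k$.

\subsubsection{Arbitrary codes}
We optimize the cell of $d_1$ against interference with a fixed law. The $G_{k,i}$ are IID over users, BSs, and blocks, with
\[
\E G=1,\qquad \E G^2+\E G^{-1}<\infty .
\]
This includes the normalized chi-squared law used for multi-user transmission in \cite{park}. With $g_k=h_k/\sqrt{I_k}$, the channel is $y_k=g_k^*x+z_k$.

The layout is static and known to all. The BS sends $K$ independent messages with any code spanning many blocks, and it learns the fading only through the feedback. Each user decodes from its outputs, its own fading, and the indices $f$. Power is not moved between feedback states: a code of $T$ symbols must satisfy
\begin{equation}\label{eq:power}
\sum_{t\le T}\E\big[\|x_t\|^2\mathbf 1\{f_t=f\}\big]\le T\,\PP[f]\quad\text{for every }f .
\end{equation}

Let $C_\omega(B)$ be the supremum of the achievable sum rates over all quantizers and codes. Let $C_\omega(\infty)$ be the mean over the fading of the sum capacity with perfect CSI and unit power. Their averages over $\omega$ are $C(B)$ and $C(\infty)$.\footnote{Our bounds on $C_\omega(B)$ are measurable in $\omega$, so its average may be read as either an inner or an outer expectation.} The per-user rate is $R(B)=C(B)/K$.

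\subsection{Net Spectral Efficiency}
Following \cite{park}, $B^\star$ denotes any integer $B\ge0$ that maximizes $R(B)-B/\Tc$. It is governed by the gap $\Delta(B)=R(\infty)-R(B)$.

\begin{lemma}\label{lem:opt}
If $\Delta(B)\asymp2^{-B/\kappa}$, then $B^\star=\kappa\log_2\Tc+O(1)$. If moreover $\Delta(B)\sim(\log_2e)\,\kappa\Lambda2^{-B/\kappa}$ as $B\to\infty$, then $|B^\star-\kappa\log_2(\Lambda\Tc)|<1$ for all large $\Tc$.
\end{lemma}
\begin{proof}
Write $B=\kappa\log_2\Tc+y$. We must minimize $\Tc\Delta(B)+y$, which lies between $c2^{-y/\kappa}+y$ and $c'2^{-y/\kappa}+y$. Some admissible $y$ lies in $[0,1)$. Hence every minimizer satisfies $c2^{-y/\kappa}+y\le c'+1$, which confines it to a bounded interval.

Under the second hypothesis, the objective converges uniformly on bounded intervals to $\psi(y)=(\log_2e)\kappa\Lambda2^{-y/\kappa}+y$. This function is strictly convex, with minimum at $y_0=\kappa\log_2\Lambda$. If $|y-y_0|\ge1$, a unit step toward $y_0$ lowers $\psi$ by at least $\min_\pm\psi(y_0\pm1)-\psi(y_0)>0$.
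\end{proof}

\section{Maximum Ratio Transmission and Zero Forcing}
In this section we find the exact asymptotics of the gap for the rate \eqref{eq:R}, and then locate $B^\star$.

\subsection{Ergodic Spectral Efficiency Characterization}
Let $V$ be the $N\times K$ precoder built from IID uniform directions, let $h\sim\mathcal{CN}(0,\Id_N)$ be independent of it, and put $m_{N,K}=\E\|V^*h\|^{2\alpha}$. Define
\[
(a,\Lambda)=\begin{cases}\Big(1,\ \dfrac1N\,\E\dfrac{\|h_1\|^2}{\|h_1\|^2+I_1}\Big),&K=1,\\[10pt]
\Big(\alpha,\ \dfrac{m_{N-1,K-1}}{(N-1)\,m_{N,K}}\Big),&2\le K\le N,\end{cases}
\qquad \kappa_0=\frac{n}{a}.
\]

\begin{lemma}\label{lem:r}
There is a continuous function $r$ on $[0,1]$, independent of the codebook, such that $R(B)=(\log_2e)\,\E\,r(\sin^2\theta_1)$. It satisfies $r(x)<r(0)$ for $x>0$, and
\[
r(0)-r(x)\sim A_0x^a\quad(x\to0),\qquad A_0=(n+a)\Lambda/a .
\]
\end{lemma}
\begin{proof}See Appendix~\ref{app:r}.\end{proof}

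\subsection{Optimum Number of Feedback Bits}
\begin{theorem}\label{thm:zf}
Let $1\le K\le N$. As $B\to\infty$,
\[
R(\infty)-R(B)\sim(\log_2e)\,\kappa_0\Lambda\,2^{-(B-\delta)/\kappa_0}.
\]
For RVQ, $\delta=\delta_{\rm RVQ}=\kappa_0\log_2\Gamma(2+1/\kappa_0)\le1$. For the best codebook of each size, $\delta$ is a constant in $[0,\delta_{\rm RVQ}]$. In both cases \eqref{eq:mainzf} holds for all large $\Tc$.
\end{theorem}
\begin{proof}
Put $\phi(\theta)=r(0)-r(\sin^2\theta)$, so that $\phi(\theta)\sim A_0\theta^{2a}$ as $\theta\to0$. For RVQ, $\PP[\sin^2\theta>x]=(1-x^n)^M$. Hence $M\sin^{2n}\theta$ has a uniform exponential tail bound and converges in law to a unit exponential. It follows that
\[
M^{a/n}\E\phi(\theta)\to A_0\Gamma(1+a/n),\qquad M^{a/n}\E\theta^{2a}\to\Gamma(1+a/n).
\]

For the best codebook we use Gruber's form of Zador's theorem \cite{gruber}. On a compact Riemannian $d$-manifold and for $p>0$, the least mean $p$th power of the distance to an $M$-point set is asymptotic to a positive constant times $M^{-p/d}$. On $\mathbb{CP}^n$ this gives $\inf\E\theta^{2a}\sim zM^{-a/n}$ for some $z>0$. The union bound $\PP[\sin^2\theta\le x]\le Mx^n$ and the RVQ limit show that
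\[
n/(n+a)\le z\le\Gamma(1+a/n).
\]

To pass from $\theta^{2a}$ to $\phi$, fix $\eta\in(0,A_0)$. Choose $\theta_0$ with $|\phi(\theta)\theta^{-2a}-A_0|\le\eta$ on $(0,\theta_0]$. Then choose $\vartheta\in(0,\theta_0]$ with $A_0\vartheta^{2a}\le\min_{[\theta_0,\pi/2]}\phi$. Adjoining a fixed finite $\vartheta$-net to a codebook changes the angle $\theta$ to some $\theta'\le\min(\theta,\vartheta)$, and then
\[
\phi(\theta')\le(A_0+\eta)\theta^{2a},\qquad \phi(\theta)\ge(A_0-\eta)\theta'^{\,2a}.
\]
The size of the net does not depend on $M$, so $\inf\E\phi(\theta)\sim A_0zM^{-a/n}$.

The stated formula follows with $\delta=\kappa_0\log_2(z(n+a)/n)$, where $z$ is replaced by $\Gamma(1+a/n)$ for RVQ. Log-convexity gives $\Gamma(2+s)\le2^s$ on $[0,1]$, so $\delta_{\rm RVQ}\le1$. Finally, the union bound shows that the gap is positive for every $B$, so Lemma~\ref{lem:opt} applies.
\end{proof}

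Thus, for large $\Tc$, codebook design saves at most one bit over RVQ, before rounding.

\section{Arbitrary Quantizers and Codes}
In this section we bound $C(\infty)-C(B)$ from both sides. Rates are now in nats, which affects only constants. Unless we average over $\omega$ explicitly, the layout is fixed and $\E$ refers to the fading.

\subsection{Sum Capacity Characterization}
Put $\gamma_k=\|g_k\|^2$. We have $I_k=J_k/\rho_k$, where $J_k$ is a convex combination of the $G_{k,i}$. By Jensen's inequality, $\E J_k^2\le\E G^2$ and $\E J_k^{-1}\le\E G^{-1}$. The density of $\|h_k\|^2$ at $y$ is $\lesssim\min(y,y^{-2})$. Therefore $X_k=\gamma_k/\rho_k=\|h_k\|^2/J_k$ satisfies
\begin{equation}\label{eq:X}
\E X_k+\E X_k^{-1}\lesssim1,\qquad\text{the density of $X_k$ at $x$ is }\lesssim\min(x,x^{-2}).
\end{equation}

We use the following facts from \cite{vjg,vt,yu}. For a known channel $g=(g_1,\dots,g_K)$, the sum capacity is
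\begin{equation}\label{eq:F}
F(g)=\max_p\ \ln\det\Big(\Id+\sum_kp_kg_kg_k^*\Big),
\end{equation}
where $p$ ranges over probability vectors. Moreover, there are beams $w_k$ with $\sum_k\|w_k\|^2\le1$ such that
\begin{equation}\label{eq:dpc}
F(g)=\sum_k\ln\Big(1+\frac{|g_k^*w_k|^2}{1+\sum_{j>k}|g_k^*w_j|^2}\Big).
\end{equation}
Thus $C_\omega(\infty)=\E F(g)$. Its average is finite by Lemma~\ref{lem:geo}, since $F\le\sum_k\ln(1+\gamma_k)$.

By strict concavity, the maximizing matrix $S=\Id+\sum_kp_kg_kg_k^*$ is unique, and it is continuous in $g$. Define
\[
\mu=\tr(\Id-S^{-1}),\qquad Q^\circ=(\Id-S^{-1})/\mu .
\]
Since $\mu=\sum_kp_kg_k^*S^{-1}g_k$, the optimality conditions for \eqref{eq:F} read
\begin{equation}\label{eq:kkt}
g_k^*S^{-1}g_k\le\mu,\quad\text{with equality if }p_k>0 .
\end{equation}
The matrix $Q^\circ$ is positive semidefinite with trace one, and its range lies in the span of the $g_k$. Also $N\ge\mu\ge1-1/\det S\ge\gamma_1/(1+\gamma_1)$.

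Fix quantizers and achievable rates $R_1,\dots,R_K$. Along a subsequence of the codes, the matrices
\[
\frac1{T\,\PP[f]}\sum_{t\le T}\E\big[x_tx_t^*\mathbf 1\{f_t=f\}\big]
\]
converge, for each $f$ of positive probability, to some $Q_f$ with $\tr Q_f\le1$. The next lemma shows that a nearly optimal code must have $Q_f$ close to $Q^\circ$.

\begin{lemma}\label{lem:sato}
Let $\mathcal K$ be a nonempty set of users, and compute $F,\mu,Q^\circ$ from their channels only. Then
\[
\E F-\sum_{k\in\mathcal K}R_k\ \ge\ \frac{1}{2(N+1)}\,\E\big[\mu^2\|Q_f-Q^\circ\|^2\big].
\]
\end{lemma}
\begin{proof}
Consider a receiver that knows all fading states and observes $\tilde y=x+\tilde z$, where $\tilde z\sim\mathcal{CN}(0,(\mu S)^{-1})$. By \eqref{eq:kkt}, the noise in $g_k^*\tilde y$ has variance at most one for $k\in\mathcal K$. This receiver can therefore simulate each of these users and decode their messages.

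Given the feedback sequence, the input is independent of the fading, and the fading at time $t$ depends only on $f_t$. Fano's inequality, the Gaussian entropy bound, and concavity of $\ln\det$ then give
\[
\sum_{k\in\mathcal K}R_k\le\E\ln\det(\Id+\mu SQ_f)=\E F+\E\ln\det\big(\Id+\mu(Q_f-Q^\circ)\big).
\]
The equality uses $S^{-1}=\Id-\mu Q^\circ$. The eigenvalues of $\mu(Q_f-Q^\circ)$ lie in $(-1,N]$ and have nonpositive sum. On that interval, $\ln(1+s)\le s-s^2/(2(N+1))$.
\end{proof}

In particular $C_\omega(B)\le C_\omega(\infty)$ and $R_k\le\E\ln(1+\gamma_k)$. The next lemma identifies two separate sources of loss.

\begin{lemma}\label{lem:conv}
Let $K\ge2$.

(i) There is a measurable $c(\omega)>0$ such that $C_\omega(\infty)-C_\omega(B)\ge c(\omega)M^{-2/(2N-1)}$ for all $B$.

(ii) There are constants $A\ge1$ and $\eta,c_0>0$ such that $C_\omega(\infty)-C_\omega(B)\ge c_0$ whenever $\rho_1\ge AM^{1/n}$, $\rho_2\ge A$, and $\rho_k\le\eta$ for all $k\ge3$.
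\end{lemma}
\begin{proof}See Appendix~\ref{app:conv}.\end{proof}

Both losses are matched by DPC, with user $k$ spending $2L_k$ levels on its gain and the rest of its feedback on its direction.

\begin{lemma}\label{lem:ach}
Put $b=\alpha/2$ and $\bar\rho_k=\max(1,\rho_k)$. For $M$ larger than a constant, and any integers $1\le L_k\le2M^{1/3}$,
\[
C_\omega(\infty)-C_\omega(B)\lesssim\sum_k\bigg[\Big(\frac{1+\sum_{j\ne k}\rho_j}{\rho_k}\Big)^{b}\frac1{L_k^2}+\ln\Big(1+\bar\rho_k\Big(\frac{L_k}M\Big)^{1/n}\Big)\bigg].
\]
\end{lemma}
\begin{proof}See Appendix~\ref{app:ach}.\end{proof}

\begin{theorem}\label{thm:cap}
Let $N\ge2$, $K\ge1$, $\beta>2$, and let $\kappa$ be as in \eqref{eq:main}. Then, for all integers $B\ge0$ and uniformly in $\Tc$,
\[
C(\infty)-C(B)\asymp2^{-B/\kappa}.
\]
\end{theorem}
\begin{proof}
The gap is at most $C(\infty)$, so in the upper bounds we may assume that $M$ is large.

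\emph{One user.} Beamforming along a codebook with $\sin^2\theta\le4M^{-1/n}$ loses at most $-\ln(1-4M^{-1/n})\lesssim M^{-1/n}$. Conversely, $Q^\circ=u_1u_1^*$. For fixed $Q$, the set $\{u:\|Q-uu^*\|\le s\}$ lies in a cap of probability $(2s^2)^n$. Taking $2s^2=(4M)^{-1/n}$, we get $\|Q_f-Q^\circ\|>s$ with probability at least $3/4$. With probability at least $1/2$, $\mu$ is no smaller than its median, which is positive. Now apply Lemma~\ref{lem:sato} and average over $\omega$.

\emph{Several users, lower bound.} Averaging Lemma~\ref{lem:conv}(i) gives a gap $\gtrsim M^{-2/(2N-1)}$. Lemma~\ref{lem:conv}(ii) and Lemma~\ref{lem:geo}(iii) give a gap $\gtrsim M^{-\alpha/n}$. The larger of these two quantities is $2^{-B/\kappa}$.

\emph{Several users, upper bound.} Here expectations are over $\omega$. Put $\varepsilon=M^{-1/n}$ and $\xi=2n/(2n+1)$. We must show that the gap is $\lesssim\varepsilon^\alpha+\varepsilon^\xi$. In Lemma~\ref{lem:ach} take
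\[
L_k=\lceil L_k^\circ\rceil,\qquad L_k^\circ=(\varepsilon\bar\rho_k^{\,1+b})^{-\xi/2}\le M^{1/3}.
\]
Since $b<\alpha$, Lemma~\ref{lem:geo}(i) shows that $(1+\sum_{j\ne k}\rho_j)^b$ has bounded mean given $\rho_k$. Dropping the index $k$, it remains to average
\[
H=\rho^{-b}L^{-2}+\ln\big(1+\bar\rho\,\varepsilon L^{1/n}\big).
\]
There are three cases.
\begin{itemize}
\item If $\rho\le1$, then $H\lesssim\varepsilon^\xi(1+\rho^{-b})$. The mean is $\lesssim\varepsilon^\xi$ by Lemma~\ref{lem:geo}(ii).
\item If $\rho>1$ and $L^\circ<1$, then $L=1$ and $\rho^{-b}\le\min(1,\varepsilon\rho)$. So $H\lesssim\ln(1+\varepsilon\rho)$, whose mean is $\lesssim\varepsilon^\alpha$ by Lemma~\ref{lem:geo}(i).
\item If $\rho>1$ and $L^\circ\ge1$, then $\varepsilon\rho\le1$ and $H\lesssim\varepsilon^\xi\rho^q$, where $q=\xi-b(1-\xi)\in(0,\xi)$. When $\alpha\ge\xi$ we have $\E\rho^q<\infty$, so the mean is $\lesssim\varepsilon^\xi$. When $\alpha<\xi$ we use $\varepsilon^\xi\rho^q\le\min(1,\varepsilon\rho)^\xi$, whose mean is $\lesssim\varepsilon^\alpha$.
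\end{itemize}
This proves the upper bound, including at the transition $\alpha=\xi$.
\end{proof}

\subsection{Optimum Number of Feedback Bits}
\begin{corollary}\label{cor:cap}
With quantizers and codes optimized, $B^\star=\kappa\log_2\Tc+O(1)$. If $K\ge2$ and $B$ is instead optimized for one fixed layout, the optimum is $(N-\frac12)\log_2\Tc+O(1)$, where the bounded term depends on the layout.
\end{corollary}
\begin{proof}
The first claim follows from Theorem~\ref{thm:cap} and Lemma~\ref{lem:opt}. For a fixed layout, Lemma~\ref{lem:conv}(i) and Lemma~\ref{lem:ach} with $L_k=\lceil M^{1/(2N-1)}\rceil$ show that the gap has order $M^{-2/(2N-1)}$. Apply Lemma~\ref{lem:opt} again.
\end{proof}

The factor $\beta/2$ is thus the price of using one value of $B$ for all layouts. No choice of code avoids it.

\begin{remark}\normalfont
Theorem~\ref{thm:cap} also holds with thermal noise of power $\sigma^2$. The noise adds $\sigma^2\|o_k-d_1\|^\beta$ to both $I_k$ and $\rho_k^{-1}$. Then $J_k$ is a convex combination of the $G_{k,i}$ and the constant one, so \eqref{eq:X} is unchanged. The mean in Lemma~\ref{lem:geo}(ii) stays finite, and in Appendix~\ref{app:geo} we replace $\Sigma_0$ by $\Sigma_0+\sigma^2$ in the lower bound on the SIR.
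\end{remark}

\section{Numerical Comparisons}
The values in this section are evaluations of our formulas, not simulations. The table lists the coefficient of $\log_2\Tc$ in the optimum for $2\le K\le N$.
\begin{center}
\begin{tabular}{c|ccc}
$(N,\beta)$&ZF&Capacity&Capacity, fixed layout\\\hline
$(2,2.5)$&1.25&1.5&1.5\\
$(2,4)$&2&2&1.5\\
$(4,2.2)$&3.3&3.5&3.5\\
$(4,4)$&6&6&3.5
\end{tabular}
\end{center}

For $N=K=2$, the eigenvalues of $V^*V$ are $1\pm s$, with $s^2$ uniform on $[0,1]$. Hence
\[
m_{2,2}=\Gamma(1+\alpha)\int_0^1\big[(1+s)^{1+\alpha}-(1-s)^{1+\alpha}\big]ds,\qquad \Lambda=\frac{2+\alpha}{2^{2+\alpha}-2}.
\]
At $\beta=4$ this gives $\Lambda\approx0.684$, whereas treating the beams as orthogonal would give $2/3$. With RVQ, the center of the interval \eqref{eq:mainzf} is about $2\log_2\Tc-0.28$. The approximate lower bound of \cite[Theorem 6]{park} is $2\log_2\Tc-2$.

\section{Conclusions}
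We determined the optimal feedback rate of a Poisson downlink, over all quantizers and codes, up to a bounded number of bits. For $K\ge2$ its slope agrees with that of ZF when $\beta\ge2+1/(N-1)$, and equals $N-1/2$ otherwise. For MRT and ZF we also determined the constant term.

We have not found the constant term for arbitrary codes. Theorem~\ref{thm:cap} also keeps the law of the inter-cell interference fixed, and it assumes fixed-length feedback of the current channel and the power constraint \eqref{eq:power}. Joint optimization of all cells, variable-length feedback, and power control across blocks remain open.

\appendices
\section{Proof of Lemma~\ref{lem:geo}}\label{app:geo}
Translate $d_1$ to the origin, and let $\mathcal V$ be its cell. By the Palm inversion formula and Slivnyak's theorem \cite{bb}, the other BSs have the law of a PPP reweighted by $\lambda|\mathcal V|$. Given them, all $K$ users are IID uniform in $\mathcal V$.

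(i) Let $D$ be the distance to the nearest other BS. The cell contains the disc of radius $D/2$, and the SIR at a point $o$ satisfies $\rho(o)\le(1+D/\|o\|)^\beta$. If $x\ge2^\beta$, then $\rho(o)>x$ forces $\|o\|<2Dx^{-1/\beta}$. Comparing areas gives the bound $16x^{-\alpha}$. For smaller $x$ the bound is trivial.

(ii) For user 1, Campbell's formula gives $\E[\rho_1^{-1}\mid d_1]=2\pi\lambda\|d_1\|^2/(\beta-2)$ in the original coordinates. Now use $\E[\pi\lambda\|d_1\|^2]=1$ and exchangeability.

(iii) Let $j\ge10^\beta/\eta$ be an integer. For suitable constants $\Sigma_0$ and $V_0$, the following event has positive probability: no other BS lies in the unit disc, at least $j$ lie at distance between 1 and 2, $\sum_{i\ge2}\|d_i\|^{-\beta}\le\Sigma_0$, and $|\mathcal V|\le V_0$.

On this event $\mathcal V$ contains the disc $\|o\|\le1/2$, on which $\rho(o)\ge(2\|o\|)^{-\beta}/\Sigma_0$. On the annulus $1/4\le\|o\|\le1/2$ we have $\rho(o)\le10^\beta/j\le\eta$. So $\rho_1\ge x$ has conditional probability at least a constant times $x^{-\alpha}$. Each of the other requirements has conditional probability bounded below, and the users are conditionally independent. \hfill$\square$

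\section{Proof of Lemma~\ref{lem:r}}\label{app:r}
Write $Y=\|h_1\|^2$, $I=I_1$, and $x=\sin^2\theta_1$. By unitary invariance, the $\hat u_k$ are IID uniform. Up to a phase,
\[
u_1=\sqrt{1-x}\,\hat u_1+\sqrt x\,e,
\]
where, given all the $\hat u_k$, the vector $e$ is uniform on the unit sphere of $\hat u_1^\perp$. The variables $Y$, $x$, $I$, and $(\hat u_1,\dots,\hat u_K,e)$ are independent, and only the law of $x$ depends on the codebook. So the representation holds with
\[
r(x)=\E\ln\Big(1+\frac{Y|u_1^*v_1|^2}{YxW+I}\Big),\qquad W=\sum_{j\ge2}|e^*v_j|^2 .
\]

\emph{The interference.} Let $\mathcal L_G$ be the Laplace transform of $G_{1,i}$. The probability generating functional of the PPP gives
\[
\E e^{-sI}=\Big(1+2\int_1^\infty(1-\mathcal L_G(st^{-\beta}))\,t\,dt\Big)^{-1}=\frac1{c_1s^\alpha+\varphi(s)},
\]
where $c_1=\Gamma(1-\alpha)m_{N,K}$ and $\varphi(s)=2\int_0^1\mathcal L_G(st^{-\beta})\,t\,dt$. Since $G_{1,i}$ dominates a unit exponential, $0\le\varphi(s)\le1/(1+s)$. Hence
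\[
0\le\frac1{c_1s^\alpha}-\E e^{-sI}\le\min\Big(\frac1{c_1s^\alpha},\ \frac1{c_1^2s^{2\alpha}(1+s)}\Big),
\]
and the right side is integrable on $(0,\infty)$. Insert this in the identity $\E\ln(1+w/I)=\int_0^\infty s^{-1}(1-e^{-ws})\,\E e^{-sI}\,ds$ (see \cite{hamdi}). We obtain
\begin{equation}\label{eq:cusp}
0\le\frac{w^\alpha}{\alpha\,m_{N,K}}-\E\ln\Big(1+\frac wI\Big)\lesssim w\qquad(w\ge0).
\end{equation}
In particular $\E\ln(1+Y/I)<\infty$, so $r$ is continuous by dominated convergence.

\emph{One user.} Here $r(x)=\E\ln(1+Y(1-x)/I)$. This is strictly decreasing, with $r'(0)=-\E[Y/(Y+I)]=-A_0$.

\emph{Several users.} Let $\Pi$ project onto the orthogonal complement of $\hat u_2,\dots,\hat u_K$, and put $\zeta=|\hat u_1^*v_1|^2=\|\Pi\hat u_1\|^2$. For fixed $x$, the vector $u_1$ is uniform and independent of $\Pi$. So $|u_1^*v_1|^2\le\|\Pi u_1\|^2$, and the right side has the law of $\zeta$. As $W>0$ almost surely, $r(x)<r(0)$ for $x>0$.

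Next, write
\[
r(0)-r(x)=\E\ln(1+YxW/I)-E(x),\qquad E(x)=\E\ln\frac{I+Y\|V^*u_1\|^2}{I+Y\zeta}.
\]
We average over the phase of $e$. The function $s\mapsto\ln(I+Y\|V^*(\sqrt{1-x}\,\hat u_1+se)\|^2)$ is subharmonic on $\mathbb C$, which gives a lower bound on $E(x)$. Jensen's inequality gives an upper bound. Together,
\[
\ln(1-x)\le E(x)\le\E\ln(1+Kx/\zeta).
\]
The law of $\zeta$ is ${\rm Beta}(N-K+1,K-1)$, which has a bounded density. Hence $E(x)=O(x\ln(1/x))$ as $x\to0$, and \eqref{eq:cusp} yields
\[
r(0)-r(x)\sim\frac{\E Y^\alpha\,\E W^\alpha}{\alpha\,m_{N,K}}\,x^\alpha .
\]
The vectors $v_2,\dots,v_K$ form the precoder in $\hat u_1^\perp$ for $K-1$ IID uniform directions. Thus $\E W^\alpha=m_{N-1,K-1}\Gamma(n)/\Gamma(n+\alpha)$. Since $\E Y^\alpha=\Gamma(N+\alpha)/\Gamma(N)$, the coefficient equals $A_0$. \hfill$\square$

\section{Proof of Lemma~\ref{lem:conv}}\label{app:conv}
\subsection{Part (i)}
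We show that $Q^\circ$ locally determines $g_1$ up to a phase, so that approximating $Q^\circ$ is a quantization problem in $2N-1$ dimensions.

Let $e_1,e_2$ be orthonormal. At $g^0=(e_1,e_2,0,\dots,0)$, the unique maximizer in \eqref{eq:F} is $p=(\frac12,\frac12,0,\dots,0)$, and $\mu=2/3$. Let $\mathcal N=\prod_k\mathcal N_k$ be a sufficiently small product of balls around $g^0$. On $\mathcal N$ we have $p_1,p_2\ge1/3$ and $\mu\ge1/2$. Also $p_k=0$ for $k\ge3$, by \eqref{eq:kkt} and $g_k^*S^{-1}g_k\le\|g_k\|^2<\mu$.

On $\mathcal N$ we can recover $g_1g_1^*$ from $(Q^\circ,g_2)$ by the formulas
\begin{gather*}
\mu=\frac{\|g_2\|^2}{1+g_2^*Q^\circ g_2},\qquad Z=(\Id-\mu Q^\circ)^{-1}-\Id,\\
p_2=\frac{(\tr Z)^2-\tr Z^2}{2(\|g_2\|^2\tr Z-g_2^*Zg_2)},\qquad g_1g_1^*=\frac{Z-p_2g_2g_2^*}{1-p_2}.
\end{gather*}
The first is equality in \eqref{eq:kkt} for user 2. The others follow from $Z=p_1g_1g_1^*+p_2g_2g_2^*$. No denominator vanishes at $g^0$, and $Q^\circ$ is continuous in $g$. After shrinking $\mathcal N$, the recovery map is therefore Lipschitz.

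Fix $g_k\in\mathcal N_k$ for $k\ge2$, a matrix $Q$, and $s>0$. On the set $\{g_1\in\mathcal N_1:\|Q^\circ(g)-Q\|\le s\}$, the matrix $g_1g_1^*$ varies by $O(s)$. Hence this set lies within $O(s)$ of a circle $\{e^{i\phi}g_1'\}$, and its volume is $\lesssim s^{2N-1}$. The law of $g_1$ is a scale mixture of isotropic Gaussians, so its density is $\lesssim\|g_1\|^{-2N}\lesssim1$ on $\mathcal N_1$.

Given the states of the other users, $Q_f$ takes at most $M$ values. With $\pi_k=\PP[g_k\in\mathcal N_k]>0$, a union bound gives
\[
\PP\big[g\in\mathcal N,\ \|Q_f-Q^\circ\|>s\big]\ge(\pi_1-c_2Ms^{2N-1})\prod_{k\ge2}\pi_k
\]
for a constant $c_2$. Choose $s^{2N-1}=\pi_1/(2c_2M)$ and apply Lemma~\ref{lem:sato} to all users. \hfill$\square$

\subsection{Part (ii)}
Assume $\rho_1\ge AM^{1/n}$ and $\rho_2\ge A$, and put $D=\E F(g_1,g_2)-R_1-R_2\ge0$. We will prove that
\begin{equation}\label{eq:D}
e^{-D/2}\lesssim A^{-1/4}+D^{1/8}.
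\end{equation}
For a large constant $A$, this forces $D\ge2c_0$ for a constant $c_0>0$. The lemma then follows for small $\eta$, because $F(g)\ge F(g_1,g_2)$ and $R_k\le\E\gamma_k\lesssim\eta$ for $k\ge3$.

\emph{Step 1: Little power leaves the span of the two channels.} Let $\Pi$ project onto the span of $g_1,g_2$, and let $\chi=\tr((\Id-\Pi)Q_f)\le1$. Compute $\mu$ and $Q^\circ$ from users 1 and 2, so that $(\Id-\Pi)Q^\circ=0$. When $\gamma_1\ge1$ we have $\mu\ge1/2$, and hence $\chi\le2\sqrt N\mu\|Q_f-Q^\circ\|$. By \eqref{eq:X} and Lemma~\ref{lem:sato},
\begin{equation}\label{eq:leak}
\E\chi\lesssim A^{-1}+D^{1/2}.
\end{equation}

\emph{Step 2: A copy of user 1.} In each block, draw a second state for user 1, independently from its conditional law given $f_1$. Let $g_1'=\sqrt{\gamma_1'}\,u_1'$ be the resulting channel, and let $y_1'$ be its output with fresh noise. This copy has the same joint law with the input and the feedback as user 1, so it also decodes the message $W_1$.

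In the next displays all signals are sequences of length $T$, and all mutual informations are conditioned on all fading states $\mathcal S$. Up to terms $o(T)$, Fano's inequality gives
\begin{align*}
TR_1&\le\MI(x;y_1)-\MI(x;y_1\mid W_1),\\
TR_1&\le\MI(x;y_1')-\MI(x;y_1'\mid W_1),\\
TR_2&\le\MI(x;y_1,y_1'\mid W_1)+\MI(x;y_2\mid y_1,y_1',W_1).
\end{align*}
The noises are independent, so $\MI(x;y_1,y_1'\mid W_1)\le\MI(x;y_1\mid W_1)+\MI(x;y_1'\mid W_1)$. By \eqref{eq:power}, $\MI(x;y_1)=\MI(x;y_1')\le T\,\E\ln(1+\gamma_1)$. Adding the three bounds gives
\begin{equation}\label{eq:two}
2R_1+R_2\le2\E\ln(1+\gamma_1)+\tfrac1T\MI(x;y_2\mid y_1,y_1',W_1)+o(1).
\end{equation}

Let $\sigma$ be the sine of the angle between $u_1$ and $u_1'$. Given $u_1$ and $f_1=j$, the event $\sigma\le s$ has probability at most $s^{2n}/\PP[f_1=j]$. Summing over $j$ gives $\PP[\sigma\le s]\le Ms^{2n}$, and hence $\E\sigma^{-1}\lesssim M^{1/(2n)}$. By the Cauchy--Schwarz inequality and \eqref{eq:X},
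\begin{equation}\label{eq:sig}
\E(\sigma^2\gamma_1)^{-1/4}=\E(\sigma^2\gamma_1')^{-1/4}\lesssim(M^{1/n}/\rho_1)^{1/4}\le A^{-1/4}.
\end{equation}

\emph{Step 3: The two copies predict user 2.} Write
\[
u_1'=t_1u_1+\sigma d,\qquad u_2=t_2u_1+\nu v,
\]
where $d,v$ are unit vectors orthogonal to $u_1$. Put $\tau=v^*d$ and $d_\perp=(\Id-\Pi)d=d-\tau v$. Since $u_2$ is uniform and independent of $(g_1,g_1')$, both $\E\ln|\tau|^{-2}$ and $\E\ln|\nu|^{-2}$ are finite constants that depend only on $N$. Eliminating $v$ and $d$ gives
\[
u_2=\Big(t_2-\frac{\nu t_1}{\tau\sigma}\Big)u_1+\frac{\nu}{\tau\sigma}u_1'-\frac\nu\tau d_\perp .
\]
We use this identity to predict $y_2$ linearly from $y_1$ and $y_1'$ at each time $t$. Given $\mathcal S$, the mean squared error is at most $\gamma_2|\tau|^{-2}\Xi_t$, where
\[
\Xi_t=\frac1{\gamma_2}+\frac4{\sigma^2\gamma_1}+\frac1{\sigma^2\gamma_1'}+\E\big[\|(\Id-\Pi)x_t\|^2\mid\mathcal S\big].
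\]
The time average of the mean of the last term tends to $\E\chi$. By \eqref{eq:X}, \eqref{eq:leak}, and \eqref{eq:sig},
\[
\bar\Xi:=\limsup_T\frac1T\sum_t\E\,\Xi_t^{1/4}\lesssim A^{-1/4}+D^{1/8}.
\]
The Gaussian entropy bound and Jensen's inequality now bound the mutual information term in \eqref{eq:two}, in the limit, by $\E\ln\gamma_2+4\ln\bar\Xi+O(1)$. Adding $R_2\le\E\ln(1+\gamma_2)$ and halving, we get
\[
R_1+R_2\le\E\ln(1+\gamma_1)+\E\ln(1+\gamma_2)+2\ln\bar\Xi+O(1).
\]
On the other hand, taking $p=(\frac12,\frac12)$ in \eqref{eq:F} gives
\[
F(g_1,g_2)\ge\ln\big(|\nu|^2(1+\gamma_1)(1+\gamma_2)/4\big).
\]
Thus $D\ge-2\ln\bar\Xi-O(1)$, which proves \eqref{eq:D}. \hfill$\square$

\section{Proof of Lemma~\ref{lem:ach}}\label{app:ach}
\emph{Step 1: The quantizer.} User $k$ partitions the range of $X_k$ into $2L_k$ intervals, using the thresholds $(j/L_k)^2$ and $(L_k/j)^2$ for $1\le j\le L_k$. Let $\hat X_k$ be the conditional mean of $X_k$ given its interval, and put $\hat\gamma_k=\rho_k\hat X_k$.

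The direction is quantized by a codebook of at most $M/(2L_k)$ vectors, with
\[
\sin^2\theta_k\le\epsilon_k:=4(2L_k/M)^{1/n}.
\]
For large $M$ we have $\epsilon_k\le1/2$. We rotate the codebooks by independent Haar unitaries and average the rate over the rotations. Some fixed rotations do at least as well as this average. Up to a phase that the user removes, $u_k=\cos\theta_k\,\hat u_k+\sin\theta_k\,e_k$. The phase of $e_k\perp\hat u_k$ is uniform given $\theta_k$ and all gains and quantized directions.

\emph{Step 2: The code.} We use a separate code for each value of $f$, as in \cite{gv}, and we interleave within blocks so that each code sees a memoryless channel. Take beams $w_k$ that satisfy \eqref{eq:dpc} for $\hat g_k=\sqrt{\hat\gamma_k}\,\hat u_k$. Put
\[
P_k=|\hat u_k^*w_k|^2,\qquad P_k'=\sum_{j>k}|\hat u_k^*w_j|^2,\qquad a_k=\frac{P_k}{P_k+P_k'+1/\hat\gamma_k}.
\]
We may assume that $w_k=0$ whenever $P_k=0$. With IID $\mathcal{CN}(0,1)$ symbols $s_j$, let $x=\sum_jw_js_j$, and use Costa's auxiliary variables \cite{costa}
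\[
U_k=\hat u_k^*w_ks_k+a_k\sum_{j<k}\hat u_k^*w_js_j .
\]
Marton coding with successive encoding \cite{marton,egk} satisfies \eqref{eq:power}. It gives user $k$ a rate of at least $\MI(U_k;y_k,g_k)-\MI(U_k;s_1,\dots,s_{k-1})$.

Suppose $P_k>0$. This rate is at least the mean of $\ln(P_k/D_k)$, where $D_k$ is the mean squared error, given the fading, of the estimate $a_ky_k/(\sqrt{\gamma_k}\cos\theta_k)$ of $U_k$. Averaging over the phase of $e_k$ removes the cross terms. The averaged error is at most
\[
(1-a_k)^2P_k+a_k^2\Big(P_k'+\tan^2\theta_k+\frac1{\gamma_k\cos^2\theta_k}\Big)\le\frac{1+\gamma_k\epsilon_k}{1-\epsilon_k}\cdot\frac{\Psi_k(\gamma_k)}{\gamma_k},
\]
where $\Psi_k(\gamma)=\gamma[(1-a_k)^2P_k+a_k^2P_k']+a_k^2$.

The function $\Psi_k$ is affine, and $\E[\gamma_k\mid\hat g]=\hat\gamma_k$. So Jensen's inequality gives $\E[\ln\Psi_k(\gamma_k)\mid\hat g]\le\ln\Psi_k(\hat\gamma_k)$. Moreover,
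\[
\frac{P_k\hat\gamma_k}{\Psi_k(\hat\gamma_k)}=1+\frac{P_k}{P_k'+1/\hat\gamma_k},
\]
and the logarithm of this is the $k$th term of \eqref{eq:dpc}. Summing over the users, we obtain
\begin{equation}\label{eq:ach}
C_\omega(B)\ge\E F(\hat g)+\sum_k\E\ln\frac{\gamma_k}{\hat\gamma_k}-\sum_k\E\ln\frac{1+\gamma_k\epsilon_k}{1-\epsilon_k}.
\end{equation}
Users with $P_k=0$ cause no difficulty, since their contribution to the right side is nonpositive.

By \eqref{eq:X}, the $k$th term of the last sum is $\lesssim\ln(1+\bar\rho_k(L_k/M)^{1/n})$. The directions $\hat u_k$ have the same joint law as the $u_k$ and are independent of the gains. The remaining loss in \eqref{eq:ach} is therefore $\E\Phi(\gamma)-\E\Phi(\hat\gamma)$, where
\[
\Phi(\gamma)=F(\sqrt{\gamma_1}\,\hat u_1,\dots,\sqrt{\gamma_K}\,\hat u_K)-\sum_k\ln\gamma_k .
\]

\emph{Step 3: Convexity in each gain.} We replace $\gamma_k$ by $\hat\gamma_k$ one user at a time. Fix the directions and the other gains $\tilde\gamma_j\in\{\gamma_j,\hat\gamma_j\}$. These are independent of $\gamma_k$. Put $\Gamma_k=1+\sum_{j\ne k}\tilde\gamma_j$.

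For fixed $p$, the objective defining $\Phi$ depends on $\gamma_k$ through the term $\ln(p_kq_k+1/\gamma_k)$, where
\[
q_k=\hat u_k^*\Big(\Id+\sum_{j\ne k}p_j\tilde\gamma_j\hat u_j\hat u_j^*\Big)^{-1}\hat u_k\ge1/\Gamma_k .
\]
This term is convex and decreasing in $\gamma_k$, and hence so is $\Phi$. At an optimal $p$, the number $-1/(\gamma_k(1+p_k\gamma_kq_k))$ is a subgradient. Condition \eqref{eq:kkt} says that $\gamma_kq_k/(1+p_k\gamma_kq_k)\le\mu\le N$. Therefore
\[
\frac1{1+p_k\gamma_kq_k}\le\min\Big(1,\frac{N\Gamma_k}{\gamma_k}\Big)\le\Big(\frac{N\Gamma_k}{\gamma_k}\Big)^b .
\]
Let $\phi(x)$ be the value of $\Phi$ at $\gamma_k=\rho_kx$, and let $\phi''$ denote its second derivative as a measure. We have shown that
\begin{equation}\label{eq:slope}
\phi''((x,\infty))=-\phi'(x+)\le(N\Gamma_k/\rho_k)^b\,x^{-1-b}.
\end{equation}

\emph{Step 4: The Jensen gap.} Drop the index $k$ from $X$, $\hat X$, and $L$. Since $\phi(x)-\phi(1)=\int[(s-x)_+-(s-1)_+]\,\phi''(ds)$, we have
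\[
\E\phi(X)-\E\phi(\hat X)=\int j(s)\,\phi''(ds),\qquad j(s)=\E\big[(s-X)_+-(s-\hat X)_+\big].
\]
Fubini's theorem applies because $|\phi(x)-\phi(1)|\le|\ln x|$. Only the interval containing $s$ contributes to $j(s)$, since $(s-x)_+$ is affine in $x$ on the others. We claim that
\[
j(s)\lesssim L^{-2}\min(s^2,s).
\]

Suppose first that $L^{-2}\le s<L^2$. The endpoints of the interval are within a factor four of each other. Its width is $\lesssim s^{1/2}/L$ if $s<1$, and $\lesssim s^{3/2}/L$ if $s\ge1$. Now $j(s)$ is at most the squared width times the largest density on the interval, so the claim follows from \eqref{eq:X}. If $s<L^{-2}$, then $j(s)\le\E(s-X)_+\lesssim s^3\le L^{-2}s^2$. If $s\ge L^2$, then $j(s)=\E[(X-s)_+-(\hat X-s)_+]\le\E X\lesssim L^{-2}s$. This proves the claim.

Integrating by parts and using \eqref{eq:slope}, we get
\[
\E\phi(X)-\E\phi(\hat X)\lesssim L^{-2}\Big(\frac{\Gamma_k}{\rho_k}\Big)^b\int_0^\infty\min(s,1)\,s^{-1-b}\,ds\lesssim L^{-2}\Big(\frac{\Gamma_k}{\rho_k}\Big)^b .
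\]
Finally, $\E\Gamma_k^b\le(\E\Gamma_k)^b\lesssim(1+\sum_{j\ne k}\rho_j)^b$. Summing over $k$ and substituting in \eqref{eq:ach} proves the lemma. \hfill$\square$

\end{document}
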